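\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title[Stress blow-up beyond the elastic limit]{Blow-up analysis of the stress beyond the elastic limit: hard inclusions in an elastoplastic matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear elasticity predicts a stress of order $(\ve|\ln\ve|)^{-1}$ when a hard inclusion in $\R^3$ is at distance $\ve$ from the boundary or from another inclusion. A ductile matrix yields before such a stress is reached. We determine the blow-up rate and the leading term of the stress for a Ramberg--Osgood matrix with any hardening exponent $1<N\le\infty$. The exponent $N=3$ is critical: the linear rate persists for $N\le3$, and is replaced by $\ve^{-(N+3)/(2N)}$ for $N>3$. In perfect plasticity the rate is $\ve^{-1/2}$, with an explicit constant that depends neither on the size of the load nor on the elastic moduli. This also holds for the Prandtl--Reuss flow theory. In all cases the leading term is hydrostatic. The estimates are uniform over cells whose size is the local width of the gap.
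\end{abstract}

\maketitle

\section{Introduction and main results}

Damage in a composite is expected to start in the thin layers of matrix that separate stiff inclusions from one another or from the boundary. Following the computations of Babu\v{s}ka et al.\ \cite{BASL}, much work has been devoted to the size of the stress in such a layer as its width $\ve$ tends to zero. See \cite{DY} for a survey.

For a linearly elastic matrix the answer is known. The gradient is bounded at finite contrast \cite{LN}. For two hard inclusions, Bao, Li and Li \cite{BLL1,BLL2} obtained the rates $\ve^{-1/2}$ in dimension two and $(\ve|\ln\ve|)^{-1}$ in dimension three, and these are optimal \cite{KY,Li}. An inclusion close to the boundary was studied by Bao, Ju and Li \cite{BJL} and by Li and Zhao \cite{LZ}, whose paper is our starting point. Cavities and inclusions of finite stiffness are considered in \cite{LZh}.

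These results take the stress outside the range in which the linear law is valid. Nonlinear laws have been analysed for the scalar $p$-Laplace equation \cite{GN,CS,DYZ}, where the maximum principle is available. For the equations of plasticity there are classical thin-layer solutions: Prandtl's compressed layer \cite{P}, Ilyushin's sand-heap construction of the pressure \cite{I}, and Rodin's formal solution for an incompressible power-law film between spheres \cite{Ro}. The power-law Reynolds equation was justified for uniformly thin slabs in \cite{MT}. We know of no rigorous blow-up rate for an elastoplastic matrix. The purpose of this paper is to find these rates in three dimensions, for every hardening exponent and without symmetry assumptions.

We first describe the domain. Let $D\subset\R^3$ be a bounded $C^2$ domain and $D_1^*\subset D$ a $C^2$ domain. We treat a boundary case and an interior case together:
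\begin{itemize}
\item[(B)] $\partial D_1^*\cap\partial D=\{0\}$, and $D_2=\emptyset$;
\item[(I)] $D_2$ is a second $C^2$ domain, $\overline{D_1^*}\cup\overline{D_2}\subset D$ and $\overline{D_1^*}\cap\overline{D_2}=\{0\}$.
\end{itemize}
Put $D_1=D_1^*+\ve e_3$ and $\Omega=D\setminus\overline{D_1\cup D_2}$. An asterisk refers to $\ve=0$. Near the origin $\Omega$ is given by $h(x')<x_3<\ve+h_1(x')$, $|x'|<4R$, with $D_1$ lying above. Here $R$ is small and fixed, and
\begin{itemize}
\item[(H1)] $h,h_1\in C^2$ vanish at $0'$ together with their gradients;
\item[(H2)] $h_1-h=H+o(|x'|^2)$, where $H(x')=\kappa_1x_1^2+\kappa_2x_2^2$ and $\kappa_1\ge\kappa_2>0$.
\end{itemize}
Set $\delta=\ve+h_1-h$ and
\[
\Omega_r(z')=\{h(x')<x_3<\ve+h_1(x'),\ |x'-z'|<r\},\qquad \Omega_r=\Omega_r(0').
\]

Stresses are symmetric matrix fields, extended by zero outside the matrix. We write $\sigma=pI+\sigma_D$ with $\operatorname{tr}\sigma_D=0$, and use the Frobenius norm. Let $K,\mu>0$ be the bulk and shear moduli, and define
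\[
\A\sigma=\frac{p}{3K}I+\frac{\sigma_D}{2\mu},\qquad W(\sigma)=\frac12\A\sigma:\sigma+\frac{|\sigma_D|^{N+1}}{N+1}.
\]
The unit of stress is chosen so that no further constant appears. For $N=\infty$ the last term is $0$ if $|\sigma_D|\le1$ and $+\infty$ otherwise.

Let $\varphi$ be Lipschitz on $\partial D$. Let $\Psi$ be the space of rigid displacements of the inclusions, so that $\psi=\psi_1$ in case (B) and $\psi=(\psi_1,\psi_2)$ in case (I). For $1<N<\infty$ the Ramberg--Osgood problem \cite{RO} is
\begin{equation}\label{prob}
\begin{cases}
\dv\sigma=0,\quad e(u)=\A\sigma+|\sigma_D|^{N-1}\sigma_D&\text{in }\Omega,\\
u=\psi_i\ \text{ on }\partial D_i,\quad u=\varphi\ \text{ on }\partial D,\\
\int_{\partial D_i}\sigma\nu\cdot\psi'=0&\text{for all rigid }\psi',
\end{cases}
\end{equation}
where $e(u)$ is the symmetric gradient and $\psi=\psi^\ve\in\Psi$ is unknown.

Let $\mathcal S_\ve$ consist of the $\tau\in L^2(\Omega)$ such that $\int\tau:e(w)=0$ for all Lipschitz $w$ that vanish on $\partial D$ and are rigid on each inclusion. The stress is the unique solution of
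\begin{equation}\label{dual}
\max_{\tau\in\mathcal S_\ve}\int_\Omega\big(\tau:e(\tilde u_\psi)-W(\tau)\big).
\end{equation}
Here $\tilde u_\psi$ is the extension \eqref{aux} of the boundary values $\varphi,\psi$, and the choice of $\psi$ is immaterial. For $N=\infty$ we take \eqref{dual} as the definition of $\sigma$. This is Hencky's model of perfect plasticity \cite{T}.

The blow-up factors are determined by the touching configuration. The opening of the gap is
\[
U(\psi)=(\psi_1-\varphi)(0)\cdot e_3\ \text{ in case (B)},\qquad U(\psi)=(\psi_1-\psi_2)(0)\cdot e_3\ \text{ in case (I)}.
\]
Let $\Psi^*=\{\psi:U(\psi)=0\}$ if $N\le3$, and $\Psi^*=\Psi$ if $N>3$. Let $X$ be the set of divergence free $\tau$ in $\Omega^*$ with $\int W(\tau)<\infty$. For $\psi\in\Psi^*$ define
\begin{equation}\label{V}
V(\psi)=\sup_{\tau\in X}\int_{\Omega^*}\big(\tau:e(\tilde u^*_\psi)-W(\tau)\big).
\end{equation}

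\begin{prop}\label{limit}
Let $1<N\le\infty$. The minimizers of $V$ in $\Psi^*$ form a nonempty compact convex set, which is a single point if $N<\infty$. For all of them the supremum in \eqref{V} is attained at the same stress $\sigma^*$, and $\sigma\to\sigma^*$ in $L^2(D)$ as $\ve\to0$.
\end{prop}

For $N>3$, let $\mathcal U[\varphi]$ be the set of values of $U$ at the minimizers. It is a number if $N<\infty$ and a compact interval if $N=\infty$. For $N\le3$ the factor is the normal force of the matrix on $D_1^*$,
\[
F[\varphi]=-\int_{\Omega^*}(\sigma^*\nabla\bar v^*)\cdot e_3,
\]
with $\bar v^*$ as in Section 2.1. This integral converges absolutely by Section 4.

To our knowledge, boundedness of the stress is not known for these systems in three dimensions, even for fixed $\ve$. We therefore measure it on the cells $Q(z')=\Omega_{\delta(z')}(z')$, by
\[
\langle\tau\rangle(z')=\Big(\avg_{Q(z')}|\tau|^2\Big)^{1/2}.
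\]
The central cell has size $\ve$, which is much smaller than the width $\sqrt\ve$ of the stress peak. For a function $\Pi$ on $\R^2$ we write
\[
\sigma\simeq P_\ve\,\Pi\qquad\text{if}\qquad\lim_{\ve\to0}\ \sup_{|z'|\le R}\big\langle P_\ve^{-1}\sigma-\Pi(\cdot/\sqrt\ve)I\big\rangle(z')=0.
\]
Put $d=1+H$. Throughout, $\ve$ is sufficiently small, and $C$ may depend on the geometry, $K$, $\mu$, $N$ and $\varphi$, but not on $\ve$.

\begin{theorem}\label{T1}
Let $1<N\le3$. There is $\vartheta<1$ such that
\[
\langle\sigma\rangle\le\frac{C}{|\ln\ve|\,\delta}+\frac{C}{\delta^{\vartheta}}\quad\text{for }|z'|\le R,
\qquad\text{and}\qquad
\sigma\simeq\frac1{\ve|\ln\ve|}\,\frac{\sqrt{\kappa_1\kappa_2}\,F[\varphi]}{\pi d}.
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $3<N<\infty$, $\gamma=\frac{N+3}{2N}$ and $c_N=\frac{2^{-(N+1)/2}}{N+2}$. The problem
\begin{equation}\label{Rey}
-c_N\dv\big(d^{N+2}|\nabla\Pi|^{N-1}\nabla\Pi\big)=1\ \text{ in }\R^2,\qquad\Pi(y)\to0\ \text{ as }|y|\to\infty,
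\end{equation}
has a unique solution $\Pi_N\in W^{1,N+1}_{\rm loc}$. We have
\[
\langle\sigma\rangle\le C\delta^{-\gamma}\quad\text{for }|z'|\le R,\qquad\text{and}\qquad
\sigma\simeq\ve^{-\gamma}\operatorname{sgn}(\mathcal U[\varphi])\,|\mathcal U[\varphi]|^{1/N}\,\Pi_N.
\]
If $\mathcal U[\varphi]\ne0$, the average of $|e(u)|$ over $\Omega_{\sqrt\ve}$ is comparable to $\ve^{-3/2}$.
\end{theorem}

In perfect plasticity the profile is a distance function. Let
\[
\Pi_\infty(y)=\sqrt2\,\inf\int_\Gamma\frac{ds}{d},
\]
where the infimum is over curves $\Gamma$ from $y$ to infinity. Using rays parallel to $e_1$ and the inequality $d\le1+\kappa_1|y|^2$, one finds $\max\Pi_\infty=\Pi_\infty(0)=\pi/\sqrt{2\kappa_1}$.

\begin{theorem}\label{T3}
Let $N=\infty$. Then
\begin{equation}\label{cap}
\langle\sigma\rangle\le C\delta^{-1/2}\quad\text{for }|z'|\le R,\qquad
\limsup_{\ve\to0}\sqrt\ve\sup_{|z'|\le R}\langle p\rangle\le\frac{\pi}{\sqrt{2\kappa_1}}.
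\end{equation}
If $0\notin\mathcal U[\varphi]$, then $\sigma\simeq\ve^{-1/2}\operatorname{sgn}(\mathcal U[\varphi])\,\Pi_\infty$.
\end{theorem}

The last result extends to loading histories. Let $\varphi\in H^1(0,T;C^1(\partial D))$ with $\varphi(0)=0$, and let $\mathcal K_\ve=\{\tau\in\mathcal S_\ve:|\tau_D|\le1\}$. The Prandtl--Reuss stress is the unique $\sigma\in H^1(0,T;L^2)$ with $\sigma(0)=0$, $\sigma(t)\in\mathcal K_\ve$ and, for a.e.\ $t$,
\begin{equation}\label{PR}
\int_\Omega\big(\A\dot\sigma-e(\tilde u_\psi)\big):(\tau-\sigma)\ge0\qquad\text{for all }\tau\in\mathcal K_\ve,
\end{equation}
where $\tilde u_\psi$ is now formed with $\dot\varphi(t)$.

\begin{theorem}\label{T4}
The Prandtl--Reuss stress satisfies \eqref{cap} uniformly in $t$, and converges in $H^1(0,T;L^2(D))$ to a limit $\sigma^*$. Let $\mathcal U(t)$ be the set of opening velocities of the limit, that is, the set of $U(\psi)$ for which
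\begin{equation}\label{PR0}
\int_{\Omega^*}\big(\A\dot\sigma^*-e(\tilde u^*_\psi)\big):(\tau-\sigma^*)\ge0\qquad\text{for all }\tau\in X.
\end{equation}
For a.e.\ $t$ this is a nonempty compact interval. Every sequence $\ve\to0$ has a subsequence along which
\[
\sigma(t)\simeq\ve^{-1/2}\operatorname{sgn}(\mathcal U(t))\,\Pi_\infty\qquad\text{for a.e.\ $t$ with }0\notin\mathcal U(t).
\]
\end{theorem}

The factors do not vanish identically, so the rates are optimal.

\begin{prop}\label{nonzero}
In case (B), for every $1<N\le\infty$ there is a smooth $\varphi$ with $F[\varphi]\ne0$ if $N\le3$, and $0\notin\mathcal U[\varphi]$ if $N>3$. There is also a smooth history with $0\notin\mathcal U(t)$ on a set of times of positive measure.
\end{prop}

\begin{remark}
Since $\|\sigma\|_{L^\infty}\ge\langle\sigma\rangle$, the lower bounds hold in the supremum norm as well. For $3<N<\infty$, yielding lowers the stress, but raises the strain above its linear order $(\ve|\ln\ve|)^{-1}$. We do not treat dimension two or degenerate contact.
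\end{remark}

\begin{remark}
If $\kappa_1=\kappa_2=\kappa$, then
\[
\Pi_N(y)=\int_{|y|}^\infty\Big(\frac{s}{2c_N(1+\kappa s^2)^{N+2}}\Big)^{1/N}ds,\qquad
\Pi_\infty(y)=\sqrt{\frac2\kappa}\,\operatorname{arccot}(\sqrt\kappa\,|y|).
\]
The first is the formal squeeze-film pressure of \cite{Ro}, which is integrable exactly when $N>3$. Theorem \ref{T1} shows that for $N\le3$ elastic compressibility produces a different profile. For a ball of radius $a$ near a flat wall, in a perfectly plastic matrix with shear yield stress $k$, the peak of $|p|$ in Theorem \ref{T3} is $\pi k\sqrt{2a/\ve}$ to leading order.
\end{remark}

The proofs rest on the fact that, in the gap, equilibrium ties the stress to one scalar function $\bar p(x')$. This function obeys a maximum principle in the limit, although the system has none. Section 2 introduces $\bar p$. Proposition \ref{limit} is proved in Section 3, the theorems in Sections 4--6, and Proposition \ref{nonzero} in Section 7. The estimates on cells are proved in the appendix.

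\section{Preliminary}

Put $q=N+1$, $q'=1+1/N$ and $\rho=\sqrt\delta$. Then $\rho$ is comparable to $\sqrt\ve+|x'|$, and $|\nabla h|+|\nabla h_1|\le C\rho$. We denote by $\eta_r(x')$ a cutoff function equal to $1$ in $\Omega_r$ and to $0$ outside $\Omega_{2r}$, with $|\nabla\eta_r|\le C/r$.

For use in Theorem \ref{T4}, when $N=\infty$ we allow a prestrain. That is, $e(\tilde u_\psi)$ is replaced by $e(\tilde u_\psi)-f_\ve$ in \eqref{dual}, and $e(\tilde u^*_\psi)$ by $e(\tilde u^*_\psi)-f$ in \eqref{V}, where $f_\ve\to f$ in $L^2(D)$. Proposition \ref{limit} and Theorem \ref{T3} will be proved in this generality. For $N<\infty$, $f_\ve=f=0$.

\subsection{The auxiliary function}
As in \cite{BLL1,LZ}, take a Lipschitz function $\bar v$ with $\bar v=1$ on $\partial D_1$, $\bar v=0$ on $\partial D\cup\partial D_2$, and $\bar v=(x_3-h)/\delta$ in $\Omega_{3R}$. We choose it so that, away from the origin, it is uniformly Lipschitz and converges in $H^1$ to $\bar v^*$.

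Let $w$ be a Lipschitz field on $\R^3$, independent of $\ve$, equal to $\varphi$ on $\partial D$ and to $\psi_2$ on $D_2$. We take it to be the sum of an extension of $\varphi$ and a term linear in $\psi_2$. Define
\begin{equation}\label{aux}
\tilde u_\psi=w+\bar v\,(\psi_1-w).
\end{equation}
Since $\partial_3\bar v=1/\delta$ and $|\nabla_{x'}\bar v|\le C/\rho$, for bounded $\psi$ we have
\begin{equation}\label{data}
|e(\tilde u_\psi)|\le\frac C\delta,\qquad\Big|\dv\tilde u_\psi-\frac{U(\psi)}\delta\Big|\le\frac C\rho\qquad\text{in }\Omega_{3R}.
\end{equation}
For the special choice $\psi^0$ given by $\psi_2=0$ and $\psi_1\equiv w(0)$, we have $|e(\tilde u_{\psi^0})|\le C/\rho$ there. Hence $e(\tilde u_{\psi^0})\chi_\Omega$ converges in $L^2(D)$ as $\ve\to0$.

\subsection{Solution split}
We use the Ne\v{c}as--Bogovski\u{\i} inequality \cite[Section III.3]{G}. Let $G$ be a bounded Lipschitz domain and $2\le b<\infty$. If $\tau=pI+\tau_D\in L^2(G)$ is divergence free, then
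\begin{equation}\label{Nec}
\big\|p-\avg_Gp\big\|_{L^b(G)}\le C\|\tau_D\|_{L^b(G)}.
\end{equation}
If $G$ is star-shaped with respect to a ball, $C$ depends only on $b$ and on the ratio of $\operatorname{diam}G$ to the radius of the ball.

For a finite exponent, the conjugate $W^*(e)$ is strictly convex and comparable to $(\operatorname{tr}e)^2+\min(|e_D|^2,|e_D|^{q'})$. By Korn's inequality, $\int_\Omega W^*(e(u)-f_\ve)$ has a unique minimizer among the $u\in W^{1,q'}(D)$ that equal $\varphi$ on $\partial D$ and are rigid on the inclusions. Its stress $\sigma=DW^*(e(u)-f_\ve)$ lies in $\mathcal S_\ve$, and \eqref{prob} holds with $e(u)-f_\ve$ in place of $e(u)$. We split
\[
u=\tilde u+v,\qquad \tilde u=\tilde u_{\psi^\ve},\qquad v\in W^{1,q'}_0(\Omega),\qquad U_\ve=U(\psi^\ve).
\]
By \eqref{Nec}, every $\tau\in\mathcal S_\ve$ of finite energy lies in $L^q(\Omega)$. Therefore
\begin{equation}\label{work}
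\int_\Omega\tau:e(u)=\int_\Omega\tau:e(\tilde u_\psi)\qquad\text{for every }\psi\in\Psi.
\end{equation}
With Fenchel's inequality this shows that $\sigma$ solves \eqref{dual}. Taking $\tau=\sigma$ and $\psi=\psi^0$ gives
\begin{equation}\label{energy}
\int_\Omega\big(|\sigma|^2+|\sigma_D|^{N+1}\big)\le C,
\end{equation}
with $C$ independent of the exponent.

We reach $N=\infty$ through the usual power-law approximation (cf.\ \cite{T2}). Fix $\ve$, and let $(u^M,\sigma^M)$ be the solution with finite exponent $M$. By \eqref{energy}, the weak limit points of $\sigma^M$ as $M\to\infty$ lie in $\mathcal K_\ve$. Let $J$ be the functional in \eqref{dual} without the plastic term. Then $J(\sigma^M)\ge J(\sigma)-|\Omega|/M$, and so $\sigma^M\to\sigma$ in $L^2$. Choose $M=M(\ve)$ with
\begin{equation}\label{M}
\|\sigma^M-\sigma\|_{L^2}\le\ve^2,\qquad\ve^{-3/M}\le2.
\end{equation}
\emph{When $N=\infty$, the symbols $u,\sigma,v,\psi^\ve$ refer to this approximation}, except in Step 1 of Section 6.1 and in Section 6.2. By \eqref{M} this affects none of the assertions to be proved.

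In all cases \eqref{energy} bounds $e(u)$ in $L^{q'}$. Integration along coordinate lines then bounds $u$ in $L^1(D)$. Since $q'<2$, the function $1/\delta$ is bounded in $L^{q'}(\Omega_{3R})$. Thus
\begin{equation}\label{bounds}
|\psi^\ve|+\|e(v)\|_{L^{q'}(\Omega)}\le C.
\end{equation}

\subsection{Estimates in the narrow region}
Let $c=h+\delta/2$, and let $\varpi\in C_c^\infty(B_{1/4})$ have integral $1$. For a divergence free $\tau=pI+\tau_D$ and $|x'|\le2R$, set
\[
\bar p(x')=\int p\big((x',c(x'))+\delta(x')y\big)\varpi(y)\,dy,\qquad
m(x')=\Big(\avg_{\Omega_{4\delta(x')}(x')}|\tau_D|^a\Big)^{1/a}.
\]
Here $a=q$ if $N<\infty$, and $a=4$ if $N=\infty$. Put $[\tau]=\|\tau\|_{L^2}+\|\tau_D\|_{L^q}$ in the first case and $[\tau]=\|\tau\|_{L^2}+\sup m$ in the second. By \eqref{energy} and \eqref{M}, $[\sigma]\le C$.

\begin{lemma}\label{cells}
Let $\ve\ge0$, let $\tau$ be divergence free, and let $v\in W^{1,1}_0(\Omega)$. For $|z'|\le2R$ and $1\le b<\infty$,
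\begin{gather}
\delta|\nabla\bar p|(z')+\Big(\avg_{Q(z')}|\tau-\bar pI|^a\Big)^{1/a}\le Cm(z'),\label{c1}\\
\avg_{Q(z')}|v/\delta|^b\le C\avg_{\Omega_{5\delta(z')}(z')}|e(v)|^b.\label{c2}
\end{gather}
Also $\|v\|_{L^{a'}}\le C\|e(v)\|_{L^{q'}}$. If $[\tau]\le1$ and $\sqrt\ve\le r\le R/2$, then
\begin{gather}
|\bar p|\le C\rho^{-1-4/q},\qquad\int_{\Omega_r}\frac{|\tau-\bar pI|}{\delta}\le Cr^{2-4/q},\label{c3}\\
\int_{\Omega_r}|\tau-\bar pI|\frac{|v|}{\delta}\le C\|e(v)\|_{L^{q'}(\Omega_{2r})},\label{c4}\\
\int|\tau||\nabla\eta_r||v|\le C\|e(v)\|_{L^{q'}(\Omega_{4r}\setminus\Omega_{r/2})}.\label{c5}
\end{gather}
Estimate \eqref{c5} also holds when $\tau$ is given on $\Omega^*$ and $v$ on $\Omega$.
\end{lemma}

By Fubini's theorem, estimates for cell averages imply the corresponding integral estimates on larger sets. We use this without comment. We also note a consequence of \eqref{bounds} and the pigeonhole principle: given $\theta>0$ and a sequence $\ve\to0$, there are $r\in(0,\theta)$ and a subsequence along which
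\begin{equation}\label{pigeon}
\|e(v)\|_{L^{q'}(\Omega_{4r}\setminus\Omega_{r/2})}\le\theta.
\end{equation}

\section{Proof of Proposition \ref{limit}}

{\bf Step 1.} If $N\le3$, then $U_\ve\to0$.

Let $\zeta=\eta_{R/2}/\delta$. We have $\int\zeta\dv\tilde u=K^{-1}\int\zeta p+\int\nabla\zeta\cdot v$. By \eqref{data}, \eqref{c2} and $q\le4$,
\[
|U_\ve||\ln\ve|\le C+C\|\delta^{-1}\|_{L^2(\Omega_R)}+C\|\rho^{-1}\|_{L^q(\Omega_R)}\le C|\ln\ve|^{1/2}.
\]

{\bf Step 2.} The limit of the work.

Let $\psi\in\Psi^*$, and let $\tau$ be divergence free. By \eqref{data} and \eqref{c3}, for $r\ge\sqrt\ve$,
\begin{equation}\label{tail}
\int_{\Omega_r}|\tau:e(\tilde u_\psi)|\le C
\begin{cases}
\int_{\Omega_r}|\tau|/\delta\le Cr^{1-4/q}[\tau],&N>3,\\[2pt]
\int_{\Omega_r}(|\tau|/\rho+|\tau_D|/\delta)\le C(r+r^{2-4/q})[\tau],&N\le3.
\end{cases}
\end{equation}
Hence $L_\psi(\tau)=\int_{\Omega^*}\tau:(e(\tilde u^*_\psi)-f)$ is defined on $X$, and $V$ is finite and convex.

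Take a sequence $\ve\to0$ along which $\sigma\rightharpoonup\sigma^*$ in $L^2(D)$, $\psi^\ve\to\psi^*$, and $\int W(\sigma)$ tends to a number $\mathcal W$. For $N=\infty$, the last integral is taken with the exponent $M$. Then $\psi^*\in\Psi^*$ by Step 1, $\sigma^*\in X$, and $\int W(\sigma^*)\le\mathcal W$. By \eqref{work} and \eqref{tail},
\begin{equation}\label{ell}
\mathcal L:=\lim\int_\Omega\sigma:(e(u)-f_\ve)=L_\psi(\sigma^*)\qquad\text{for every }\psi\in\Psi^*.
\end{equation}

{\bf Step 3.} Optimality.

Let $\tau\in X$ and $\theta>0$, and choose $r$ as in \eqref{pigeon}. Let $0\le\zeta\le1$ be smooth, with $\zeta=1$ near $\partial D_1^*\setminus B_{r/2}$ and $\zeta=0$ near $(\partial D\cup\partial D_2)\setminus B_{r/2}$. For small $\ve$ define on $\Omega$
\[
\tau_\ve=(1-\eta_r)\big(\zeta\,\tau(\cdot-\ve e_3)+(1-\zeta)\tau\big).
\]
By convexity, $\limsup\int W(\tau_\ve)\le\int W(\tau)$. By \eqref{Nec}, $\tau\in L^b$ away from the origin for every finite $b\le q$. Therefore $\dv\tau_\ve+\tau\nabla\eta_r\to0$ in $L^a$, and \eqref{c5} gives
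\[
\limsup\Big|\int_\Omega\tau_\ve:e(v)\Big|=\limsup\Big|\int_\Omega\dv\tau_\ve\cdot v\Big|\le C\theta.
\]
Now integrate Fenchel's inequality
\[
\sigma:(e(u)-f_\ve)-W(\sigma)\ge\tau_\ve:(e(\tilde u)+e(v)-f_\ve)-W(\tau_\ve).
\]
Letting $\ve\to0$ and then $\theta\to0$, we obtain $\mathcal L-\mathcal W\ge L_{\psi^*}(\tau)-\int W(\tau)$. The choice $\tau=\sigma^*$ shows that $\mathcal W=\int W(\sigma^*)$, so the convergence is strong. Moreover, by \eqref{ell},
\[
V(\psi^*)=\mathcal L-\int W(\sigma^*)=L_\psi(\sigma^*)-\int W(\sigma^*)\le V(\psi),\qquad\psi\in\Psi^*.
\]
Thus $\psi^*$ minimizes $V$, and \emph{$\psi$ is a minimizer if and only if $\sigma^*$ attains the supremum in $V(\psi)$}. By strict concavity, $\sigma^*$ does not depend on the sequence.

{\bf Step 4.} The set of minimizers.

Let $x_0$ lie in the $i$th inclusion, and let $\tau$ be the Kelvin stress with $\dv\tau=-\xi\delta_{x_0}$ in $\R^3$, where $\xi\in\R^3$. It is bounded on $\Omega^*$, and
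\begin{equation}\label{Kelvin}
L_\psi(\tau)-L_{\psi'}(\tau)=\xi\cdot(\psi_i-\psi_i')(x_0).
\end{equation}
For small $|\xi|$ we have $\tau\in X$, so $V$ is coercive. If $N<\infty$, every minimizer satisfies $L_\psi(\tau)=\int DW(\sigma^*):\tau$ for all $\tau\in X$. By \eqref{Kelvin} it is unique. \qed

\medskip
For $N<\infty$ set $\mathcal E(r)=\int_{\Omega_r}(|\sigma|^2+|\sigma_D|^q)$. Convergence of the total energy, with lower semicontinuity outside $\Omega_r$, gives
\begin{equation}\label{noconc}
\lim_{r\to0}\limsup_{\ve\to0}\mathcal E(r)=0.
\end{equation}

\section{Proof of Theorem \ref{T1}}

Here $2<q\le4$, and we write $U=U_\ve$. Let $s_0(z')=c_0\rho(z')$. The constant $c_0$ is so small that $s_0\le(|z'|+\sqrt\ve)/2$ and $\delta$ is comparable to $\delta(z')$ in $\Omega_{s_0}(z')$. Put
\[
\omega(z')=U^2+\int_{\Omega_{s_0}(z')}\big(|\sigma|^2+|\sigma_D|^q\big).
\]
We use an energy iteration in the spirit of \cite{BLL1}. It has to be stopped at the scale where plastic flow and elastic compression balance.

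\begin{lemma}\label{elastic}
For $|z'|\le R$,
\begin{equation}\label{el}
\Big\langle\sigma-\frac{KU}{\delta}I\Big\rangle(z')\le C\Big(\frac{\omega}{\delta}\Big)^{q/4}+C\delta^{-q'/2}.
\end{equation}
The constant depends on the data only through a bound for $|U|$ and the constants in \eqref{data} on $\Omega_{s_0}(z')$.
\end{lemma}

\begin{proof}
In this proof $\delta$ and $\rho$ are evaluated at $z'$. This changes the left side of \eqref{el} by at most $C\delta^{-1/2}$. Let $\hat\sigma=\sigma-(KU/\delta)I=\hat pI+\sigma_D$, and for $s\le s_0$ let
\[
Z(s)=\delta^{-q'}+\avg_{\Omega_s(z')}\big(|\hat\sigma|^2+|\sigma_D|^q\big)\ge1.
\]

{\bf Step 1.} Let $C_0\delta\le\ell\le s/4$, with $C_0$ a large constant, and let $|x'-z'|\le3s/4$. On the disk of radius $\ell/2$ about $x'$, the mean of $|\bar p-KU/\delta|$ is at most $C(s/\ell)Z(s)^{1/2}$. By \eqref{c1} and Morrey's inequality, the oscillation of $\bar p$ on this disk is at most $C(\ell/\delta)(s/\ell)^{2/q}Z(s)^{1/q}$. The same quantity bounds $m(x')$. Hence
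\begin{equation}\label{Morrey}
\Big(\avg_{Q(x')}|\hat\sigma|^q\Big)^{1/q}\le C\frac s\ell Z(s)^{1/2}+C\frac\ell\delta\Big(\frac s\ell\Big)^{2/q}Z(s)^{1/q}.
\end{equation}

{\bf Step 2.} The constitutive law gives
\[
\hat\sigma:e(v)=\frac{\hat p^2}K+\frac{|\sigma_D|^2}{2\mu}+|\sigma_D|^q+\hat p\Big(\frac U\delta-\dv\tilde u\Big)-\sigma_D:e(\tilde u).
\]
In $\Omega_s(z')$ the bracket is at most $C|U|s/(\rho\delta)+C/\rho$ in modulus. Test $\dv\hat\sigma=0$ with $\eta v$, where $\eta$ cuts off between the radii $s/4$ and $s/2$ about $z'$. We have $|e(v)|\le C(\delta^{-1}+|\hat\sigma|+|\sigma_D|^{q-1})$, so the average of $|e(v)|^{q'}$ is at most $CZ(s)$. By \eqref{c2}, \eqref{Morrey} and Young's inequality,
\[
Z(s/4)\le C\Big(\frac{U^2s^2}{\delta^3}+\delta^{-q'}\Big)+C\Big[\frac\delta\ell Z(s)^{\frac12-\frac1q}+\Big(\frac\ell s\Big)^{1-\frac2q}\Big]Z(s).
\]
Take $\ell$ to be a small multiple of $s$. Then for every $\theta>0$ there is a small $c_\theta>0$ such that
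\begin{equation}\label{step}
\frac\delta sZ(s)^{\frac12-\frac1q}\le c_\theta\quad\Longrightarrow\quad Z(s/4)\le\theta Z(s)+C\Big(\frac{U^2s^2}{\delta^3}+\delta^{-q'}\Big).
\end{equation}
The hypothesis also ensures $\ell\ge C_0\delta$, because $Z\ge1$.

{\bf Step 3.} Let $\theta=1/32$, $s_k=4^{-k}s_0$ and $E(s)=C_1(\omega s^2\delta^{-3}+\delta^{-q'})$. For $C_1$ large, $Z(s_0)\le E(s_0)$. By \eqref{step}, the inequality $Z(s_k)\le E(s_k)$ persists up to and including the first $k$ with
\[
\frac\delta{s_k}E(s_k)^{\frac12-\frac1q}>c_\theta.
\]
For this $k$ we have $s_k\ge4C_0\delta$, since $c_\theta$ and $R$ are small. Now \eqref{Morrey} with $\ell=s_k/4$ gives $\langle\hat\sigma\rangle(z')\le CE(s_k)^{1/2}$. The stopping condition also gives
\[
E(s_k)\le C\frac\omega\delta E(s_k)^{1-2/q}+C\delta^{-q'}.
\]
Hence $E(s_k)\le C(\omega/\delta)^{q/2}+C\delta^{-q'}$, which proves \eqref{el}.
\end{proof}

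\begin{proof}[Proof of Theorem \ref{T1}]
We claim that, for some $\vartheta<1$,
\begin{equation}\label{el2}
\Big\langle\sigma-\frac{KU}\delta I\Big\rangle\le C\delta^{-\vartheta}+C\frac{U^2}\delta.
\end{equation}
For $q<4$ this follows from \eqref{el} and $\omega\le C$.

Let $q=4$. The hypothesis of \eqref{step} holds at $s=s_0$ whenever $\omega+\delta^{2/3}$ is small. By \eqref{noconc} and $U\to0$, this is so for $|z'|\le2r_\theta$ and small $\ve$, with some $r_\theta>0$. Cover $\Omega_{s_0}(z')$ by a bounded number of sets $\Omega_{s_0(y')/4}(y')$. For $|z'|\le r_\theta$ we obtain
\[
\omega(z')\le C\theta\sup_{|y'-z'|\le s_0}\omega(y')+C(U^2+\delta(z')^{2/3}),
\]
with $C$ independent of $\theta$. Fix $\theta$ small, and take the supremum of $\omega/(U^2+\delta^{2/3})$ over $|z'|\le R$. This ratio is bounded for $|z'|\ge r_\theta$, so it is bounded everywhere. Thus \eqref{el2} holds with $\vartheta=2/3$.

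Letting $\ve\to0$ in \eqref{el2} gives $\langle\sigma^*\rangle\le C\delta^{-\vartheta}$, so the integral defining $F[\varphi]$ converges absolutely. Since $\sigma\in\mathcal S_\ve$,
\begin{equation}\label{force}
\int_\Omega(\sigma\nabla\bar v)\cdot e_3=0.
\end{equation}
Use \eqref{el2} in $\Omega_r$ and the convergence of $\sigma$ outside $\Omega_r$. For fixed $r$ this gives
\[
KU\int_{|x'|<r}\frac{dx'}\delta=F[\varphi]+O(r^{2-2\vartheta})+O(U^2|\ln\ve|)+o(1).
\]
The integral equals $(\pi/\sqrt{\kappa_1\kappa_2}+o(1))|\ln\ve|$, and $U\to0$. Hence $U|\ln\ve|$ is bounded. Since $r$ is arbitrary, $KU|\ln\ve|\to\sqrt{\kappa_1\kappa_2}\,F[\varphi]/\pi$. Finally, $\ve/\delta-1/d(\cdot/\sqrt\ve)\to0$ uniformly, and the theorem follows from \eqref{el2}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Here $4<q<\infty$. Put $\beta=1-3/N=2-2\gamma=4-3q'\in(0,1)$.

\begin{lemma}\label{Cacc}
If $A\ge1$ and $|\bar p|\le A\delta^{-\gamma}$ for $|x'|\le R$, then $\mathcal E(r)\le CA^qr^\beta$ for $\sqrt\ve\le r\le R/4$.
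\end{lemma}

\begin{proof}
Let $\eta=\eta_r$ and $Y=\int\eta^q(|\sigma|^2+|\sigma_D|^q)$. Test $\dv\sigma=0$ with $\eta^qv$, and use \eqref{data}, \eqref{c3} and \eqref{c4}:
\[
Y\le C\int_{\Omega_{2r}}\frac{|\sigma|}\delta+C\int\eta^{q-1}|\nabla\eta||\sigma||v|
\le CAr^\beta+CAr^{-2-3/N}\int\eta^{q-1}|v|.
\]
By \eqref{c2}, applied to $\eta^{q-1}v$ and to $v$,
\[
\int\eta^{q-1}|v|\le Cr^2\int\eta^{q-1}|e(v)|+Cr^3\le Cr^2\big(r^{4/q}Y^{1/q'}+r\big).
\]
Thus $Y\le CAr^\beta+CAr^{\beta/q}Y^{1/q'}$, and the lemma follows.
\end{proof}

The next lemma is a thin-film limit, proved by Minty's monotonicity method; compare \cite{MT}.

\begin{lemma}\label{film}
Consider sequences $\ve\to0$, $r\to0$ and $A\ge1$ such that
\[
\ve/r^2\to\nu\in[0,1],\qquad U_\ve/A^N\to U_0,\qquad|\bar p|\le CA\delta^{-\gamma}\ \text{ for }|x'|\le R.
\]
Let $P=Ar^{-2\gamma}$, $d_\nu=\nu+H$ and $O=\{d_\nu>0\}$. Then a subsequence of $\bar p(ry)/P$ converges locally uniformly in $O$ to a weak solution $p_0\in W^{1,q}_{\rm loc}(O)$ of
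\begin{equation}\label{Rey0}
-c_N\dv\big(d_\nu^{q+1}|\nabla p_0|^{q-2}\nabla p_0\big)=U_0.
\end{equation}
Moreover $|p_0|\le Cd_\nu^{-\gamma}$, and $\int_{O\cap\{|y|<s\}}d_\nu^{q+1}|\nabla p_0|^q\le Cs^\beta$ for $s>\sqrt\nu$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Compactness. Let $\Lambda=rP$, so that $r^3\Lambda^N=A^N$ and $r^4\Lambda^q=A^qr^\beta$. Use the variables $y=x'/r$ and $z=x_3/r^2$. The gap converges to a layer $|z-c^0(y)|<d_\nu(y)/2$. All bounds below are local in $y\in O$.

By Lemma \ref{Cacc}, \eqref{c1} and Morrey's inequality, a subsequence of $\bar p/P$ converges to a function $p_0$ with the stated bounds. Also $(p-\bar p)/P\to0$ in $L^q$ of the gap. By \eqref{c2} we may assume that
\[
\frac{\sigma_D}\Lambda\rightharpoonup S\ \text{ in }L^q,\qquad
\frac{e(v)}{\Lambda^N}\rightharpoonup G,\quad\frac{v}{r^2\Lambda^N}\rightharpoonup\hat v\ \text{ in }L^{q'}.
\]
These limits vanish outside the layer. Since $P/\Lambda^N\le r^{2-3/N}$ and $r^{-2}/\Lambda^N\le r$, the terms $\A\sigma$ and $e(\tilde u)$ do not contribute to $G$. So $G$ is the weak limit of $|\sigma_D/\Lambda|^{q-2}\sigma_D/\Lambda$, and in particular it is trace free. For $i,k\in\{1,2\}$, the definition of $e(v)$ and the equilibrium equations give
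\begin{equation}\label{lim1}
G_{ik}=G_{33}=0,\qquad2G_{i3}=\partial_z\hat v_i,\qquad\partial_zS_{i3}=-\partial_ip_0\ \text{ in the layer}.
\end{equation}

{\bf Step 2.} Mass and energy. Let $\zeta\in C_c^\infty(O)$. Multiply $\dv v=p/K-\dv\tilde u$ by $\zeta(x'/r)$, integrate, and divide by $r^2A^N$. Since $r^2P/A^N\le r^\beta$, we get
\begin{equation}\label{mass}
\iint\nabla\zeta\cdot\hat v\,dy\,dz=U_0\int\zeta\,dy.
\end{equation}
By density this also holds with $\zeta p_0$ in place of $\zeta$.

Next test $\dv\sigma=0$ with $\zeta v$ and divide by $r^4\Lambda^q$. The elastic energy disappears, because $P^2/\Lambda^q\le r^\beta$. Using \eqref{data}, then \eqref{mass}, then \eqref{lim1}, we find
\[
\lim\iint\zeta\Big|\frac{\sigma_D}\Lambda\Big|^q=U_0\int\zeta p_0-\iint p_0\nabla\zeta\cdot\hat v=\iint\zeta\nabla p_0\cdot\hat v=\iint\zeta\,S:G.
\]
By monotonicity, $G=|S|^{q-2}S$.

{\bf Step 3.} The equation. By \eqref{lim1}, the only nonzero entries of $S$ are
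\[
S_{i3}=S_{3i}=-(z-c^0)\partial_ip_0+\xi_i(y).
\]
Since $\hat v$ vanishes outside the layer, $\int|S|^{q-2}S_{i3}\,dz=0$. This integral is strictly monotone in $\xi$ and vanishes at $\xi=0$, so $\xi=0$. Therefore
\[
\int\hat v_i\,dz=-2\int(z-c^0)|S|^{q-2}S_{i3}\,dz=c_Nd_\nu^{q+1}|\nabla p_0|^{q-2}\partial_ip_0.
\]
Now \eqref{mass} is \eqref{Rey0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
{\bf Step 1.} The upper bound. Suppose that $A=\max_{|x'|\le R}\delta^\gamma|\bar p|$ tends to infinity along a sequence $\ve\to0$. Let $r$ be the value of $\rho$ at a maximum point. By \eqref{c3}, $r\to0$. Lemma \ref{film} gives a solution of \eqref{Rey0} with $U_0=0$, which tends to zero at infinity and has modulus $1$ at a point where $d_\nu=1$.

For $k>0$, test the equation with $(\pm p_0-k)_+$, which has bounded support. If $\nu=0$, first multiply this function by $1-\eta_s(y)$. By the two bounds in Lemma \ref{film}, the resulting error is at most
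\[
Cs^{\beta/q'}\big(s^2\,s^{2q+2}\,s^{-q}\,s^{-2\gamma q}\big)^{1/q}=Cs^\beta,
\]
which tends to zero with $s$. In both cases $\nabla(\pm p_0-k)_+=0$. Hence $p_0=0$, a contradiction.

Thus $|\bar p|\le C\delta^{-\gamma}$. Lemma \ref{Cacc} and \eqref{energy} now give
\begin{equation}\label{msmall}
m\le C(\delta^{-3}\rho^\beta)^{1/q}=C\delta^{-\gamma}\rho^{1-2/q}.
\end{equation}
With \eqref{c1} this proves $\langle\sigma\rangle\le C\delta^{-\gamma}$.

{\bf Step 2.} The profile. Apply Lemma \ref{film} with $r=\sqrt\ve$ and $A=1$. Then $\nu=1$, and $U_0=\mathcal U[\varphi]$ by Section 3. Two solutions $p_0,p_1$ of \eqref{Rey0} that vanish at infinity coincide, as one sees by testing with $(p_0-p_1-k)_+$. So the whole family $\ve^\gamma\bar p(\sqrt\ve y)$ converges. By the decay bound, \eqref{c1} and \eqref{msmall}, we get $\sigma\simeq\ve^{-\gamma}p_0$.

Every $H$ occurs in case (B), and Step 1 of Section 7 provides data with $U_0\ne0$. This yields a solution $\Pi_N$ of \eqref{Rey}. By homogeneity, $p_0=\operatorname{sgn}(U_0)|U_0|^{1/N}\Pi_N$ in all cases.

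Finally, $\Lambda^N=\ve^{-3/2}$, so the rescaled $\ve^{3/2}e(u)$ converges weakly in $L^{q'}$ to $G$. If $U_0\ne0$, then $\nabla p_0$, and hence $G$, is not identically zero over $|y|<1$. This proves the last assertion.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}

\subsection{Proof of Theorem \ref{T3}}
{\bf Step 1.} The upper bound. This step applies to any divergence free fields with $|\sigma_D|\le1$ and $\|\sigma\|_{L^2}\le C$. By \eqref{c1} and \eqref{c3},
\begin{equation}\label{static}
|\bar p|\le C/\rho,\qquad|\nabla\bar p|\le C/\delta,\qquad\langle\sigma-\bar pI\rangle\le C.
\end{equation}
Along a subsequence, $\sqrt\ve\,\bar p(\sqrt\ve y)$ converges locally uniformly to some $p_0$ with $|p_0|\le Cd^{-1/2}$, and $\sigma\simeq\ve^{-1/2}p_0$.

In the variables $y=x'/\sqrt\ve$, $z=x_3/\ve$, a weak limit $S$ of $\sigma_D$ satisfies $\partial_zS_{i3}=-\partial_ip_0$ in a layer of thickness $d$. It also satisfies $S_{13}^2+S_{23}^2\le1/2$. Hence $d|\nabla p_0|\le\sqrt2$, and so $|p_0|\le\Pi_\infty$. This proves \eqref{cap}.

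After changing the sign of the data if necessary, assume $\mathcal U[\varphi]\subset(0,\infty)$. It remains to show that $p_0\ge\Pi_\infty$. We return to the approximation \eqref{M}. It also satisfies \eqref{static}, it has the same limit $p_0$, and $\liminf U_\ve>0$ by Section 3.

{\bf Step 2.} The strain does not concentrate in $L^1$: for every $L>0$,
\begin{equation}\label{L1}
\|e(v)\|_{L^1(\Omega_{L\sqrt\ve})}\to0.
\end{equation}
Given $\theta$ and any subsequence, choose $r$ as in \eqref{pigeon}, and test $\dv\sigma=0$ with $\eta_rv$. By \eqref{static} and \eqref{c5},
\[
\int_{\Omega_r}|\sigma_D|^{M+1}\le C\int_{\Omega_{2r}}|\sigma|\Big(\frac1\delta+|f_\ve|\Big)+C\theta\le C\theta.
\]
Since $|e(v)|\le C(\delta^{-1}+|\sigma|+|f_\ve|+|\sigma_D|^{M+1})$, we get $\int_{\Omega_r}|e(v)|\le C\theta$. This proves \eqref{L1}.

{\bf Step 3.} Comparison with Prandtl's stress field. From now on $r=\sqrt\ve$. Let $\pi_1$ be smooth, with
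\begin{equation}\label{sub}
d|\nabla\pi_1|<\sqrt2\ \text{ for }|y|\le L,\qquad\pi_1<p_0\ \text{ for }|y|=L.
\end{equation}
Put $p_1=r^{-1}\pi_1(x'/r)$ and $x_c=x_3-c(x')$, and define
\[
\sigma_1=p_1I-x_c(\nabla p_1\otimes e_3+e_3\otimes\nabla p_1)+\big(\tfrac12x_c^2\Delta p_1-x_c\nabla c\cdot\nabla p_1\big)e_3\otimes e_3.
\]
A direct computation gives $\dv\sigma_1=0$. The last term is $O(r)$ in $\Omega_{Lr}$. So $|(\sigma_1)_D|\le1$ there for small $\ve$.

We now truncate only the hydrostatic part of $\sigma_1-\sigma$. Let $\Phi(s)=s_+^3$, and set
\[
k=r(p_1-\bar p),\qquad\Xi=(\sigma_1-p_1I)-(\sigma-\bar pI),\qquad\tau=\Phi'(k)\,\Xi+r^{-1}\Phi(k)I.
\]
By \eqref{sub}, $\tau$ vanishes near $|x'|=Lr$, and we extend it by zero outside $\Omega_{Lr}$. Since $\dv\Xi=-r^{-1}\nabla k$, the largest terms in its divergence cancel:
\[
\dv\tau=\Phi''(k)\,\Xi\nabla k.
\]
In $\Omega_{Lr}$ we have $|k|+r|\nabla k|+|\sigma_1-p_1I|\le C$. By \eqref{c2}, \eqref{c4} and \eqref{L1},
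\begin{equation}\label{a1}
\Big|\int\tau:e(v)\Big|\le Cr\int_{\Omega_{Lr}}|\Xi|\frac{|v|}\delta=o(r).
\end{equation}

Next,
\[
\tau:|\sigma_D|^{M-1}\sigma_D\le\Phi'(k)\,|\sigma_D|^M(1-|\sigma_D|)\le C,
\]
and $\|\tau\|_{L^2}\le Cr$. Since $\A\sigma+f_\ve$ converges in $L^2(D)$,
\begin{equation}\label{a2}
\int\tau:e(u)\le Cr^4+Cr\|\A\sigma+f_\ve\|_{L^2(\Omega_{Lr})}=o(r).
\end{equation}
On the other hand, \eqref{data} and \eqref{static} give
\begin{equation}\label{a3}
\int\tau:e(\tilde u)=rU_\ve\int_{|y|<L}\Phi\big(k(ry)\big)\,dy+O(r^2).
\end{equation}
As $\tilde u=u-v$, estimates \eqref{a1}--\eqref{a3} imply $\int_{|y|<L}\Phi(\pi_1-p_0)\,dy\le0$. So $\pi_1\le p_0$ for $|y|\le L$.

For $\theta\in(0,1)$ and $L$ large, fine mollifications of $(1-\theta)\Pi_\infty-\theta$ satisfy \eqref{sub}, because $p_0$ and $\Pi_\infty$ vanish at infinity. Hence $p_0\ge\Pi_\infty$. The limit is thus $\Pi_\infty$ for every subsequence. \qed

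\subsection{Proof of Theorem \ref{T4}}
Equip $L^2(D)$ with the scalar product $(\sigma,\tau)=\int\A\sigma:\tau$. Let $\mathcal K_0$ be the set of $\tau\in X$ for which $\int\tau:e(\tilde u^*_\psi)$ does not depend on $\psi$. It is convex, and closed by \eqref{tail}.

Apply Section 3 with $\varphi=0$ and $f_\ve=f=-\A g$. It shows that, for every $g\in L^2(D)$, the projection of $g$ onto $\mathcal K_\ve$ converges to its projection onto $\mathcal K_0$. Problem \eqref{PR} reads
\[
\dot\sigma+\partial I_{\mathcal K_\ve}(\sigma)\ni g_\ve:=\A^{-1}e(\tilde u_{\psi^0})\chi_\Omega,
\]
where $I_{\mathcal K_\ve}$ is the indicator function. By Section 2.1, with an extension $w$ linear in the datum, $g_\ve$ converges in $L^2(0,T;L^2(D))$ to some $g_0$.

Solutions of evolution equations with maximal monotone operators converge uniformly in time if the resolvents converge pointwise, the initial values converge, and the right sides converge in $L^1$ \cite[Theorem 3.16]{B}. So $\sigma$ converges uniformly to the solution $\sigma^*$ associated with $\mathcal K_0$ and $g_0$. Testing the inequality with $\sigma(t\pm s)$ and letting $s\to0$ gives
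\begin{equation}\label{rate}
(\dot\sigma,\dot\sigma)=(g_\ve,\dot\sigma),\qquad(\dot\sigma^*,\dot\sigma^*)=(g_0,\dot\sigma^*)\qquad\text{for a.e.\ }t.
\end{equation}
Thus $\dot\sigma$ is bounded and converges weakly in $L^2(0,T;L^2)$. By \eqref{rate} the norms converge, so the convergence is strong. Step 1 of Section 6.1, applied at arbitrary times $t_\ve$, gives \eqref{cap} uniformly in $t$.

Along a subsequence, $f_\ve=\A(\dot\sigma-\sigma)(t)$ converges in $L^2(D)$ for a.e.\ $t$. By \eqref{PR}, $\sigma(t)$ is the Hencky stress for the datum $\dot\varphi(t)$ and the prestrain $f_\ve$. By Step 3 of Section 3, the minimizers of the corresponding $V$ are exactly the solutions of \eqref{PR0}. Proposition \ref{limit} and Theorem \ref{T3} complete the proof. \qed

\section{Proof of Proposition \ref{nonzero}}

Let $\zeta\in C_c^\infty(B_2)$ equal $1$ in $B_1$. For small $r$ put $\varphi_r=\zeta(x/r)e_3$, and use this same field as the extension $w$.

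{\bf Step 1.} The case $N>3$. Let $V_r$ and $V_0$ correspond to the data $\varphi_r$ and $0$. By \eqref{Kelvin} with small $\xi$, $V_0(\psi)>0=V_0(0)$ for $\psi\ne0$. The two functionals $L_\psi$ differ by at most
\[
C\int_{\Omega_{2r}^*}\frac{|\tau|}\delta\le Cr^{1-4/q}[\tau].
\]
So $V_r\to V_0$ pointwise. By convexity, the minimizers of $V_r$ tend to $0$. Since $U(\psi)=\psi_1(0)\cdot e_3-1$, we conclude that $\mathcal U[\varphi_r]\to\{-1\}$.

For the history $t\varphi_r$, integrating \eqref{rate} and using $\sigma^*(T)\in\mathcal K_0$ gives
\[
\int_0^T(\dot\sigma^*,\dot\sigma^*)\,dt\le Cr\big(1+\|\sigma^*(T)\|_{L^2}\big).
\]
So the prestrain $\A(\dot\sigma^*-\sigma^*)$ tends to zero in $L^2(0,T;L^2)$ as $r\to0$. The preceding argument then applies outside a set of times of small measure.

{\bf Step 2.} The case $N\le3$. Take $\varphi=\alpha\varphi_r$ with $\alpha=|\ln r|^{-1/2}$. Constants in this step do not depend on $r$, and $\ve$ is small in terms of $r$. We have $\|e(\tilde u_{\psi^0})\|_{L^2}^2\le C\alpha^2|\ln r|=C$. So \eqref{energy} holds uniformly in $r$, and $|\psi^\ve|\le C$.

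Estimate \eqref{data} holds uniformly with $U=U_\ve$ in $B_r$, and with $U=U_\ve+\alpha$ outside $B_{2r}$. Apply Lemma \ref{elastic} with these two values for $|z'|\le r/2$ and $5r\le|z'|\le R$, respectively. By Fubini's theorem, and since $U_\ve^2|\ln\ve|\to0$, the integral of $\omega/\delta$ over these sets is at most $C$. The region between $|x'|=r/4$ and $|x'|=8r$, and the complement of $\Omega_{R/2}$, contribute at most $C\|\sigma\|_{L^2}$ to \eqref{force}. Therefore
\[
\Big|KU_\ve\int_{|x'|<r/4}\frac{dx'}\delta+K(U_\ve+\alpha)\int_{8r<|x'|<R/2}\frac{dx'}\delta\Big|\le C.
\]
As $\ve\to0$ the first term tends to $F[\varphi]$, by Section 4. Hence
\[
F[\varphi]\le C-|\ln r|^{1/2}/C,
\]
which is negative for small $r$. \qed

\section{Appendix: The proof of Lemma \ref{cells}}

{\bf Step 1.} Proof of \eqref{c1}. Let $\delta=\delta(z')$ and $G=\Omega_{4\delta}(z')$. Since $R$ is small, $G$ is star-shaped with respect to the ball of radius $\delta/4$ about $(z',c(z'))$. So \eqref{Nec} holds on $G$ with a uniform constant. For $|x'-z'|\le\delta$, the kernel defining $\bar p(x')$ is supported in $G$, has integral $1$, and is bounded by $C\delta^{-3}$. Its gradient in $x'$ has integral $0$ and is bounded by $C\delta^{-4}$. Hence
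\[
\big|\bar p(x')-\avg_Gp\big|+\delta|\nabla\bar p(x')|\le C\avg_G\big|p-\avg_Gp\big|,
\]
and \eqref{c1} follows from \eqref{Nec}.

{\bf Step 2.} Proof of \eqref{c2}. By density, let $v$ be smooth, and extend it by zero. Let $x\in Q(z')$, and let $\xi$ be a unit vector with $\xi_3\ge1/2$. Then $x+4\delta\xi\in D_1$, so
\[
\xi\cdot v(x)=-\int_0^{4\delta}\xi\cdot e(v)(x+s\xi)\,\xi\,ds.
\]
Integrating the modulus over these $\xi$ gives
\[
|v(x)|\le C\int_{|y-x|<4\delta}\frac{|e(v)(y)|}{|x-y|^2}\,dy.
\]
Young's convolution inequality yields \eqref{c2}. Since $|x|^{-2}\in L^{4/3}_{\rm loc}$, it also yields, for every $N$,
\begin{equation}\label{c6}
\Big(\avg_{Q(z')}|v/\delta|^{a'}\Big)^{1/a'}\le C\Big(\avg_{\Omega_{5\delta}(z')}|e(v)|^{q'}\Big)^{1/q'}.
\end{equation}
The same argument with segments of length $\operatorname{diam}D$ gives $\|v\|_{L^{a'}}\le C\|e(v)\|_{L^{q'}}$.

{\bf Step 3.} Proof of \eqref{c3}--\eqref{c5}. By \eqref{c1}, $\int\delta^{q+1}|\nabla\bar p|^q\,dx'\le C$ if $q<\infty$, and $\delta|\nabla\bar p|\le C$ if $q=\infty$. By Morrey's inequality, for $s\ge\sqrt\ve$ the oscillation of $\bar p$ on $\{s/2\le|x'|\le s\}$ is at most $Cs^{-1-4/q}$. The same holds on the disk $\{|x'|\le s\}$ when $s=\sqrt\ve$. Since $|\bar p|\le C$ for $|x'|=2R$, summation gives the first estimate in \eqref{c3}.

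The second follows from \eqref{c1} and $\|\delta^{-1}\|_{L^{q'}(\Omega_{2r})}\le Cr^{2-4/q}$. H\"older's inequality on each cell, with \eqref{c1} and \eqref{c6}, gives \eqref{c4} and its analogue on annuli.

For \eqref{c5}, write $\tau=\bar pI+(\tau-\bar pI)$. On the support of $\nabla\eta_r$, $\delta$ is comparable to $r^2$. The two parts contribute at most
\[
Cr^{-1}r^{-1-4/q}r^2r^{4/q}\|e(v)\|_{L^{q'}}\qquad\text{and}\qquad Cr\|e(v)\|_{L^{q'}},
\]
with norms taken over $\Omega_{4r}\setminus\Omega_{r/2}$. If $\tau$ is given on $\Omega^*$, its cells in this region are contained in those of $\Omega$ and have comparable volume, so the same proof applies. \qed

\begin{thebibliography}{99}

\bibitem{BASL} I. Babu\v{s}ka, B. Andersson, P. Smith and K. Levin, Damage analysis of fiber composites. I, Comput. Methods Appl. Mech. Engrg. 172 (1999).

\bibitem{BJL} J.G. Bao, H.J. Ju and H.G. Li, Optimal boundary gradient estimates for Lam\'e systems with partially infinite coefficients, Adv. Math. 314 (2017).

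\bibitem{BLL1} J.G. Bao, H.G. Li and Y.Y. Li, Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients, Arch. Ration. Mech. Anal. 215 (2015).

\bibitem{BLL2} J.G. Bao, H.G. Li and Y.Y. Li, Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients in dimensions greater than two, Adv. Math. 305 (2017).

\bibitem{B} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.

\bibitem{CS} G. Ciraolo and A. Sciammetta, Stress concentration for closely located inclusions in nonlinear perfect conductivity problems, J. Differential Equations 266 (2019).

\bibitem{DY} H. Dong and Z. Yang, Recent developments on elliptic equations from composites, arXiv:2604.03584.

\bibitem{DYZ} H. Dong, Z. Yang and H. Zhu, The insulated conductivity problem with $p$-Laplacian, Arch. Ration. Mech. Anal. 247 (2023).

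\bibitem{G} G.P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.

\bibitem{GN} Y. Gorb and A. Novikov, Blow-up of solutions to a $p$-Laplace equation, Multiscale Model. Simul. 10 (2012).

\bibitem{I} A.A. Ilyushin, Problems of the theory of flow of a plastic material over surfaces (in Russian), Prikl. Mat. Mekh. 18 (1954).

\bibitem{KY} H. Kang and S. Yu, Quantitative characterization of stress concentration in the presence of closely spaced hard inclusions in two-dimensional linear elasticity, Arch. Ration. Mech. Anal. 232 (2019).

\bibitem{Li} H.G. Li, Lower bounds of gradient's blow-up for the Lam\'e system with partially infinite coefficients, J. Math. Pures Appl. 149 (2021).

\bibitem{LZh} H.G. Li and J. Zhang, Gradient concentration in elasticity with nearly touching cavities or inclusions of finite stiffness, arXiv:2611.38661.

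\bibitem{LZ} H.G. Li and Z.W. Zhao, Boundary blow-up analysis of gradient estimates for Lam\'e systems in the presence of $m$-convex hard inclusions, SIAM J. Math. Anal. 52 (2020).

\bibitem{LN} Y.Y. Li and L. Nirenberg, Estimates for elliptic systems from composite material, Comm. Pure Appl. Math. 56 (2003).

\bibitem{MT} A. Mikeli\'c and R. Tapi\'ero, Mathematical derivation of the power law describing polymer flow through a thin slab, RAIRO Mod\'el. Math. Anal. Num\'er. 29 (1995).

\bibitem{P} L. Prandtl, Anwendungsbeispiele zu einem Henckyschen Satz \"uber das plastische Gleichgewicht, Z. Angew. Math. Mech. 3 (1923).

\bibitem{RO} W. Ramberg and W.R. Osgood, Description of stress-strain curves by three parameters, NACA Technical Note 902, 1943.

\bibitem{Ro} G.J. Rodin, Squeeze film between two spheres in a power-law fluid, J. Non-Newtonian Fluid Mech. 63 (1996).

\bibitem{T} R. Temam, Mathematical Problems in Plasticity, Gauthier-Villars, 1985.

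\bibitem{T2} R. Temam, A generalized Norton--Hoff model and the Prandtl--Reuss law of plasticity, Arch. Ration. Mech. Anal. 95 (1986).

\end{thebibliography}
\end{document}
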